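\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\var}{{\rm var}}

\title{Minimax estimation of norms of a probability density:\\
arbitrary Nikolskii classes and arbitrary norm index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the $\bL_p$-norm of a density on $\bR^d$ that lies in an anisotropic Nikolskii class and in a ball of $\bL_q$. For integer $p\ge2$ we find the exact order of the minimax risk for all values of the parameters. This removes both restrictions in a theorem of Goldenshluger and Lepski. Their lower bound is attained everywhere except on one critical surface, where the risk carries an additional power of $\ln n$, which we identify. For non-integer $p>1$ we find the minimax exponent for all values of the parameters, and the exact order outside three boundary cases. In two of the regimes the risk is a power of $n\ln n$.
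\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be drawn independently from an unknown density $f$ on $\bR^d$, and fix $p\in(1,\infty)$. We ask how accurately $\|f\|_p$ can be recovered from these data. For an estimator $\widetilde N$ and a set $\bF$ of densities, the maximal and the minimax risks are
\[
\cR_n[\widetilde N,\bF]=\sup_{f\in\bF}\Big(\bE_f\big[\widetilde N-\|f\|_p\big]^2\Big)^{1/2},\qquad
\cR_n[\bF]=\inf_{\widetilde N}\cR_n[\widetilde N,\bF].
\]
Write $\Delta^k_{u,j}$ for the difference of order $k$ with step $u$ in the variable $x_j$.

\begin{definition}
Fix $\vec\beta,\vec L\in(0,\infty)^d$, $\vec r\in[1,\infty]^d$ and integers $k_j>\beta_j$. The Nikolskii class $\mathbb N_{\vec r,d}(\vec\beta,\vec L)$ consists of the functions $g$ such that $\|g\|_{r_j}\le L_j$ and $\|\Delta^{k_j}_{u,j}g\|_{r_j}\le L_j|u|^{\beta_j}$ for all $u\in\bR$ and $j=1,\dots,d$.
\end{definition}

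Throughout, $\bF$ is the set of probability densities in $\mathbb N_{\vec r,d}(\vec\beta,\vec L)$ with $\|f\|_q\le Q$. As in \cite{GL1}, we take $Q>0$ and $p\vee r^*\le q\le\infty$, where $r^*=\max_jr_j$; the class is bounded in $\bL_{r^*}$ in any case. We assume $L_j\ge1$ when $r_j=1$, since otherwise $\bF$ is empty. Put
\[
\frac1\beta=\sum_{j=1}^d\frac1{\beta_j},\quad \frac1\omega=\sum_{j=1}^d\frac1{\beta_jr_j},\quad
\tau(s)=1-\frac1\omega+\frac1{\beta s},\quad \gamma=\max\Big\{\beta\tau(p),\,\frac1p-\frac1q\Big\},
\]
and define two exponents:
\[
\theta=\begin{cases}
\frac1{\tau(1)},&\tau(p)\ge1,\\[1mm]
\frac{1/p-1/q}{1-1/q-(1-1/p)\tau(q)},&\tau(p)<1,\ \tau(q)<0,\\[1mm]
\frac{\tau(p)}{\tau(1)},&\tau(p)<1,\ \tau(q)\ge0,
\end{cases}
\quad
\vartheta=\begin{cases}
\frac{1-1/p}{\tau(1)},&\tau(p)\ge1-\frac1p,\\[1mm]
\frac{1/p-1/q}{1-1/q-\tau(q)},&\tau(p)<1-\frac1p,\ \tau(q)<0,\\[1mm]
\frac{\tau(p)}{\tau(1)},&\tau(p)<1-\frac1p,\ \tau(q)\ge0.
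\end{cases}
\]
Goldenshluger and Lepski \cite[Theorem 1]{GL1} proved that for integer $p\ge2$ and all values of the parameters
\begin{equation}\label{eq:GLlower}
\cR_n[\bF]\gtrsim n^{-(\theta\wedge1/2)}.
\end{equation}
In \cite{GL2} they attained this rate under the conditions
\begin{equation}\label{eq:GLcond}
\vec r\in[1,p]^d\cup[p,\infty]^d,\qquad q\ge2p-1 .
\end{equation}
They left general $\vec r$ open, conjectured that it requires a different estimator, and asked whether the condition on $q$ is needed. For non-integer $p$, \cite{GL1} gives the lower bound $n^{-(\vartheta\wedge1/2)}$ up to logarithmic factors. It is matched there, again up to such factors, for $q=\infty$ in two regions of the parameter space.

We solve the problem for integer $p$ without either condition in (\ref{eq:GLcond}), and we prove the conjecture whenever $\theta\le1/2$. For non-integer $p$ we show that $\vartheta\wedge\frac12$ is always the minimax exponent, and in most cases we find the exact order.

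Constants, including those implied by $\lesssim$ and $\asymp$, may depend on $p$, on the parameters of $\bF$ and on fixed auxiliary functions. They never depend on $n$ or $f$, and $n$ is assumed large.

\section{Estimator construction}\label{sec:constr}

Assume $\gamma>0$. Let $\cK$ be an even bounded function supported on $[-1,1]$ with $\int\cK=1$, and let $\ell=\max_jk_j$. As in \cite{KLP,GL2}, put
\[
K(y)=\sum_{i=1}^\ell\tbinom\ell i(-1)^{i+1}i^{-1}\cK(y/i).
\]
Let $K^{(j)}_t$ denote convolution with $t^{-1}K(\cdot/t)$ in the variable $x_j$, and let $K_h=\prod_jK^{(j)}_{h_j}$. We use the same symbol for a convolution operator and its kernel.

Consider a sum of disjoint bumps of total volume $W$ and height $\e W^{-1/p}$, where $\e\le1$. Its $\bL_p$-norm is of order $\e$. The smallest widths that the smoothness conditions allow, and the resulting volume of one bump, are
\begin{equation}\label{eq:shape}
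h_j(\e,W)=\big(\e W^{1/r_j-1/p}\big)^{1/\beta_j},\qquad V(\e,W)=\prod_jh_j(\e,W)=\e^{1/\beta}W^{1-\tau(p)}.
\end{equation}
The relevant values of $W$ lie between $W_-(\e)=\e^{1/\gamma}$ and $W_+(\e)=\e^{-p/(p-1)}$. Substitution gives
\begin{equation}\label{eq:Vmin}
\min_\pm V\big(\e,W_\pm(\e)\big)^{1-1/p}=\e^{1/\theta-1},
\end{equation}
and the minimum is at $W_+$ if $\tau(p)\ge1$ and at $W_-$ if $\tau(p)\le1$. Let $J_-$, $J_0$, $J_+$ be the sets of indices $j$ with $r_j<p$, $r_j=p$, $r_j>p$ respectively. As $W$ decreases, $h_j$ shrinks for $j\in J_-$ and grows for $j\in J_+$. If both sets are non-empty, these shapes are not nested, and the estimator has to resolve all of them.

\subsection{Integer $p$}

Take $\cK\in C^\infty$, and let $\psi\in(0,1)$ be the target accuracy. Put $W_l=2^{-l}W_+(\psi)$, and let $m$ be the first index with $W_m\le W_-(\psi)$. For $l=0,\dots,m$ define
\begin{equation}\label{eq:band}
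\e_l=\begin{cases}\psi2^{-\eta l},&\tau(p)>1,\\ \psi m^{-1/p},&\tau(p)=1,\\ \psi2^{-\eta(m-l)},&\tau(p)<1,\end{cases}
\qquad
h_{l,j}=\begin{cases}h_j(\e_l,W_l),&j\notin J_0,\\ \psi^{1/\beta_j},&j\in J_0.\end{cases}
\end{equation}
The constant $\eta>0$ is smaller than $|1/r_j-1/p|$ for all $j\notin J_0$ and, if $\tau(p)\ne1$, smaller than $\beta|\tau(p)-1|$. Thus for $j\notin J_0$ the sequence $h_{l,j}$ is a non-constant geometric progression in $l$. Set
\[
S_l^\pm=\prod_{j\in J_\pm}K^{(j)}_{h_{l,j}},\qquad S^0=\prod_{j\in J_0}K^{(j)}_{h_{0,j}},\qquad
\Pi=S^0\sum_{l=0}^m\big(S^-_l-S^-_{l-1}\big)S_l^+,
\]
where $S^-_{-1}=0$ and an empty product is the identity $I$. The estimator is
\begin{equation}\label{eq:est}
\hat N=|\hat T|^{1/p},\qquad
\hat T=\binom np^{-1}\sum_{i_1<\dots<i_p}\int\Pi(y-X_{i_1})\cdots\Pi(y-X_{i_p})\rd y .
\end{equation}
Note that $\bE_f\hat T=\int(\Pi f)^p$. If $J_-$ or $J_+$ is empty, then $\Pi$ is a single kernel $K_h$.

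\subsection{Non-integer $p$}

Choose a smooth $\phi\ge0$ supported on $[1,4]$ such that $\sum_AA^p\phi(t/A)=t^p$ for $t\ge0$. Here and below, sums over $A$ run over integer powers of $2$. Then
\begin{equation}\label{eq:slices}
\|f\|_p^p=\sum_AA^pI_A(f),\qquad I_A(f)=\int\phi\big(f(x)/A\big)\rd x .
\end{equation}
We estimate each slice $I_A(f)$ with its own bandwidth. For most slices a plug-in estimator suffices. For those that dominate the error we use an unbiased estimator of a band-limited approximation; its bias is that of a plug-in estimator based on about $n\ln n$ observations. The bandwidths depend on an upper bound $\rho$ for $\|f\|_p$, which is then selected from the data. The details are in Section~\ref{sec:nonint} and in the proof of Lemma~\ref{lem:local}.

\section{Main results}

Put $1/\beta_\circ=\sum_{j:\,r_j\ne p}1/\beta_j$ and
\[
\mu=\frac1p\Big(1+\frac{1-1/p}{\beta_\circ}\Big)\ \text{ if }\tau(p)=1\text{ and }\vec r\ne(p,\dots,p),\qquad \mu=0\ \text{ otherwise}.
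\]

\begin{theorem}\label{th:int}
Let $p\ge2$ be an integer. For all $\vec\beta\in(0,\infty)^d$, $\vec r\in[1,\infty]^d$ and $q\ge p\vee r^*$,
\[
\cR_n[\bF]\asymp\varphi_n:=n^{-1/2}\vee\Big(\frac{(\ln n)^\mu}{n}\Big)^{\theta}.
\]
If $\gamma>0$, the estimator (\ref{eq:est}) with $\psi=\varphi_n$ attains this rate.
\end{theorem}

\begin{theorem}\label{th:nonint}
Let $p>1$ be a non-integer. If $\gamma=0$, then $\cR_n[\bF]\asymp1$. If $\gamma>0$, then
\begin{equation}\label{eq:general}
n^{-1/2}\vee(n\ln n)^{-\vartheta}(\ln n)^{-2}\;\lesssim\;\cR_n[\bF]\;\lesssim\;n^{-1/2}\vee n^{-\vartheta}\ln n,
\end{equation}
and the following sharper statements hold.
\begin{itemize}
\item[(a)] If $\tau(p)>1-1/p$, then $\cR_n[\bF]\lesssim n^{-1/2}\vee(n\ln n)^{-\vartheta}$. This is the exact order if $r^*<\infty$.
\item[(b)] If $\tau(p)<1-1/p$ and $\tau(q)<0$, the same bound holds. It is the exact order if $q<\infty$.
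\item[(c)] If $\tau(p)<1-1/p$ and $\tau(q)\ge0$, then $\cR_n[\bF]\asymp n^{-1/2}\vee n^{-\vartheta}$.
\end{itemize}
\end{theorem}

The estimators of \cite{GL2} are $\hat N_h=|\hat T_h|^{1/p}$, $h\in(0,\infty)^d$, where $\hat T_h$ is the U-statistic with kernel
\[
(1-p)\int\prod_{i=1}^pK_h(y-x_i)\rd y+\sum_{i=1}^p\prod_{j\ne i}K_h(x_j-x_i).
\]

\begin{theorem}\label{th:single}
Let $p\ge2$ be an integer and $\min_jr_j<p<\max_jr_j$. Then there is $\theta'<\theta$ such that $\inf_h\cR_n[\hat N_h,\bF]\gtrsim n^{-\theta'}$. In particular, no $\hat N_h$ is rate-optimal if $\theta\le1/2$.
\end{theorem}

\begin{remark}\rm
(i) The condition $q\ge2p-1$ is never needed. The bound (\ref{eq:GLlower}) is sharp unless $\tau(p)=1$, $\vec r\neq(p,\dots,p)$ and $\tau(1)\ge2$.

(ii) The rate is not a function of $\beta,\omega,p,q$ alone. Let $d=p=2$, $q=\infty$ and $\beta_1=\beta_2=s\le1$. The rate is $n^{-s/(s+1)}$ for $\vec r=(2,2)$ and $n^{-s/(s+1)}\sqrt{\ln n}$ for $\vec r=(1,\infty)$, although $\beta$ and $\omega$ are the same.

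(iii) We have $\gamma=0$ exactly when $q=p$ and $\tau(p)\le0$. For non-integer $p$ and $\tau(p)<0$, inconsistency in this case was conjectured in the arXiv version of \cite{GL1}.

(iv) For non-integer $p$ we do not determine the power of $\ln n$ in three cases: $\tau(p)=1-1/p$; case (a) with $r^*=\infty$; and case (b) with $q=\infty$. We also do not track the dependence on $\vec L$, and our estimators use the parameters of the class.
\end{remark}

\section{Discussion}

\subsection{Integer norm index}

Estimation of $\int f^p$ by U-statistics goes back to \cite{BR}; see also \cite{BM,TLRV}. The statistic (\ref{eq:est}) has the form of the first of the two U-statistics in \cite{GL2}, and we pass from $\hat T$ to $\hat N$ as in that paper. The new ingredient is the kernel $\Pi$. It is a sum along a staircase of bandwidths, of the kind used in hyperbolic cross approximation \cite{Tem}. Off the surface $\tau(p)=1$ the volumes of these bandwidths vary geometrically, so the whole staircase costs no more than its finest step. On this surface about $\ln n$ different shapes have the same volume, and a density in $\bF$ can contain all of them at once.

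Cleanthous, Georgiadis and Lepski \cite{CGL} treat adaptive estimation for $p=2$ and $q=\infty$, still under the first condition in (\ref{eq:GLcond}). For $\theta<1/2$ they obtain the rate $(\sqrt{\ln n}/n)^\theta$. By Theorem~\ref{th:int} this bound cannot extend to all $\vec r$, even without adaptation, because $\mu>1/2$ on the critical surface.

\subsection{Non-integer norm index}

Unbiased estimation of a Fourier approximation, paired with moment matching in the lower bound, was introduced for norms in the white noise model in \cite{LNS}. The replacement of $n$ by $n\ln n$ is known for discrete distributions \cite{JVHW,WY}. For densities the closest result is that of Han, Jiao, Weissman and Wu \cite{HJWW} on the entropy. Their upper bound uses non-negative kernels and is therefore limited to smoothness at most $2$. Proposition~\ref{prop:slice} below allows kernels of any order. The idea of matching moments while keeping higher moments of the priors bounded is taken from \cite{HJWW}; Lemma~\ref{lem:priors} gives an explicit construction. Their lower bound also loses a logarithmic factor when the integrability index is infinite.

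\section{Proofs}

\subsection{Preliminaries}

Call a function $g$ \emph{regular} if $\|g\|_1+\|g\|_q\lesssim1$ and $\|\Delta^{k_j}_{u,j}g\|_{r_j}\lesssim|u|^{\beta_j}$ for all $u$ and $j$. Since $g-K_t^{(j)}g=(-1)^\ell\int\cK(u)\Delta^\ell_{ut,j}g\rd u$, a regular $g$ satisfies $\|g-K^{(j)}_tg\|_{r_j}\lesssim t^{\beta_j}$ for all $t>0$. Telescoping gives, for any set $J$ of indices,
\begin{equation}\label{eq:bias}
g-\prod_{j\in J}K^{(j)}_{h_j}g=\sum_{j\in J}B_j,\qquad B_j\text{ regular},\quad\|B_j\|_{r_j}\lesssim h_j^{\beta_j}.
\end{equation}

Let $\gamma>0$ and $\theta_0=\gamma/(\gamma+1-1/p)$. If $\tau(q)\ge0$, then $\gamma=\beta\tau(p)$ and $\theta_0=\tau(p)/\tau(1)$. If $\tau(q)<0$, then $\gamma=1/p-1/q$ and $\theta_0=\gamma/(1-1/q)>\tau(p)/\tau(1)$. Hence $\theta\le\theta_0$ and $\vartheta\le\theta_0$, and $\vartheta<\theta_0$ in cases (a) and (b) of Theorem~\ref{th:nonint}. All lemmas are proved in the Appendix.

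\begin{lemma}\label{lem:tail}
Let $\gamma>0$, let $g$ be regular and let $\|g\|_p\le\rho$. Then for all $A>0$
\[
\big\|g\one\{|g|>A\}\big\|_p\lesssim t(A):=\min\big\{\rho,(\rho/A)^{p\gamma}\big\}.
\]
Moreover, $\|g\|_p^{1+(1/r-1/p)/\gamma}\lesssim\|g\|_r$ for every fixed $r\in[1,p)$.
\end{lemma}

\begin{lemma}\label{lem:sum}
Let $n^{-(\theta_0\wedge1/2)}\le\psi\le\rho\lesssim1$ and $A_+=\rho\psi^{-1/(p\gamma)}$. Then $t(A_+)=\psi$ and
\[
\sum_{A\le A_+}\big[A^{p-1}t(A)^p\big]^{1/2}\lesssim\sqrt n\,\psi\rho^{p-1}.
\]
\end{lemma}

We also use the Marcinkiewicz multiplier theorem \cite[Chapter IV]{Stein} in the following form. If $M$ is smooth and $|\xi^\alpha\partial^\alpha M(\xi)|\le1$ for all $\alpha\in\{0,1\}^d$, then $M$ is a Fourier multiplier on $\bL_s$, $1<s<\infty$, with norm bounded in terms of $s$ and $d$.

\subsection{Upper bound in Theorem~\ref{th:int}}

If $\gamma=0$, then $\theta=0$ and the zero estimator suffices. Let $\gamma>0$ and $\psi=\varphi_n$, so that $m\asymp\ln n$.

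\subsubsection{Bound for the bias}

\begin{proposition}\label{prop:bias}
For all $f\in\bF$ one has $\|f-\Pi f\|_p\lesssim\psi$.
\end{proposition}

\begin{proof}
We have
\[
I-\Pi=(I-S^0)+S^0\Big[S_0^-(I-S_0^+)+(I-S_m^-)+\sum_{l=1}^m(S_l^--S_{l-1}^-)(I-S_l^+)\Big].
\]
By (\ref{eq:bias}), $\|(I-S^0)f\|_p\lesssim\psi$. We bound the three terms in brackets.

$1^0$. Write $(I-S_0^+)f=\sum_{j\in J_+}B_j$. The bound $\|B_j\|_s\lesssim\psi W_0^{1/s-1/p}$ holds for $s=r_j$. It also holds for $s=1$, where its right-hand side equals $1$. By interpolation it holds for $s=p$.

$2^0$. Write $(I-S_m^-)f=\sum_{i\in J_-}B_i$. Here $\|B_i\|_{r_i}\lesssim\psi W_m^{1/r_i-1/p}\le\psi^{1+(1/r_i-1/p)/\gamma}$. The second part of Lemma~\ref{lem:tail} gives $\|B_i\|_p\lesssim\psi$.

$3^0$. After telescoping, the last term applied to $f$ is a sum over $(i,j)\in J_-\times J_+$ of expressions $\sum_lg_l$. Each $g_l$ is the convolution of $(K^{(i)}_{h_{l,i}}-K^{(i)}_{h_{l-1,i}})(I-K^{(j)}_{h_{l,j}})f$ with a measure of bounded total variation. The operators commute, so $\|g_l\|_s\lesssim\e_lW_l^{1/s-1/p}$ for $s=r_i$ and for $s=r_j$, and hence for all intermediate $s$. Fix a small $a>0$ and let $l_1\le\dots\le l_p$. Apply H\"older's inequality with $1/s=1/p-a$ for $g_{l_1}$, with $1/s=1/p+a$ for $g_{l_p}$, and with $s=p$ for the other factors:
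\[
\int|g_{l_1}\cdots g_{l_p}|\lesssim2^{-a(l_p-l_1)}\e_{l_1}\cdots\e_{l_p}\le2^{-a(l_p-l_1)}\big(\e_{l_1}^p+\dots+\e_{l_p}^p\big).
\]
Summation yields $\|\sum_lg_l\|_p^p\lesssim\sum_l\e_l^p\lesssim\psi^p$.
\end{proof}

\subsubsection{Bound for the variance}

\begin{proposition}\label{prop:var}
For $f\in\bF$ and $\rho=\|f\|_p\vee\psi$ one has $\var_f[\hat T]\lesssim\psi^2\rho^{2p-2}$.
\end{proposition}

\begin{proof}
$1^0$. The operator $\Pi$ is bounded on $\bL_s$, $1<s<\infty$, uniformly in $n$. Indeed, for $l\ge1$ the Fourier transform of its $l$th term is a sum over $i\in J_-$ of products of functions of one variable. The $i$th factor is $\hat K(h_{l,i}\xi_i)-\hat K(h_{l-1,i}\xi_i)$. This factor and its image under $\xi_i\partial_i$ are $O(|h_{l,i}\xi_i|\wedge|h_{l,i}\xi_i|^{-1})$, which has a bounded sum over $l$. The other factors and their images under $\xi_j\partial_j$ are bounded, as are those of the term $l=0$. So the Marcinkiewicz theorem applies.

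$2^0$. We show that
\begin{equation}\label{eq:Lambda}
\Lambda:=\big\||\Pi|*|\Pi|\big\|_p\lesssim m^\mu\psi^{1-1/\theta}\lesssim n\psi .
\end{equation}
The second inequality follows from the definition of $\varphi_n$. If $\vec r=(p,\dots,p)$, then $\Pi=S^0$ and $\Lambda\lesssim\psi^{-(1-1/p)/\beta}=\psi^{1-\tau(1)}$. In general $|\Pi|\lesssim\sum_l\chi_l$, where $\chi_l$ is the uniform density on the box $R_l=\prod_j[-Ch_{l,j},Ch_{l,j}]$, and
\[
|R_l|\asymp(\e_l/\psi)^{1/\beta_\circ}V(\psi,W_l).
\]

Let $\tau(p)\ne1$. By the choice of $\eta$, the volumes $|R_l|$ grow geometrically from the end of the range at which $\e_l=\psi$. Young's inequality with $2/s=1+1/p$ and (\ref{eq:Vmin}) give
\[
\Lambda\le\|\Pi\|_s^2\lesssim\Big(\sum_l|R_l|^{-(1-1/p)/2}\Big)^2\lesssim\psi^{1-1/\theta}.
\]

Let $\tau(p)=1$ and $\vec r\ne(p,\dots,p)$. All $R_l$ have the same volume $V\asymp\psi^{1/\beta}m^{-1/(p\beta_\circ)}$. Put $c=\sum_{j\in J_+}(1/p-1/r_j)/\beta_j>0$ and $R_{l,i}=R_l+R_{l+i}$ for $i\ge0$. Comparing side lengths, we find
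\[
|R_{l,i}|\asymp2^{ci}V,\qquad \chi_l*\chi_{l+i}\lesssim(2^{ci}V)^{-1}\one_{R_{l,i}},\qquad|R_{l,i}\cap R_{l',i}|\lesssim2^{-c|l-l'|}2^{ci}V .
\]
Expanding the $p$th power shows that $\|\sum_l\one_{R_{l,i}}\|_p^p\lesssim m2^{ci}V$. Hence
\[
\Lambda\lesssim m^{1/p}\sum_{i\ge0}(2^{ci}V)^{1/p-1}\lesssim m^\mu\psi^{1-\tau(1)},
\]
and (\ref{eq:Lambda}) is proved.

$3^0$. For $w\in\bL_p$ put $\Gamma_w(y,y')=\int\Pi(y-x)\Pi(y'-x)w(x)\rd x$. For fixed $u$, Young's inequality gives $\|\Gamma_w(\cdot,\cdot+u)\|_p\le\|w\|_p(|\Pi|*|\Pi|)(u)$. Therefore $\|\Gamma_w\|_{\bL_p(\bR^{2d})}\le\Lambda\|w\|_p$. By H\"older's inequality on $\bR^{2d}$, for $k=1,\dots,p$,
\begin{equation}\label{eq:Gamma}
\Big|\iint F(y)F(y')\Gamma_w^k(y,y')\rd y\rd y'\Big|\lesssim\|F\|_{p/(p-k)}^2\big(n\psi\|w\|_p\big)^k .
\end{equation}
Hoeffding's formula \cite[Section 5.2]{Serf} gives $\var_f[\hat T]\lesssim\sum_{k=1}^pn^{-k}\zeta_k$, where $\zeta_k$ is the integral in (\ref{eq:Gamma}) with $w=f$ and $F=(\Pi f)^{p-k}$. For $k\ge2$ we get $n^{-k}\zeta_k\lesssim\rho^{2p-k}\psi^k\le\psi^2\rho^{2p-2}$.

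$4^0$. It remains to bound $\zeta_1=\int(\Pi[(\Pi f)^{p-1}])^2f$. Write $f=f_0+f_1$ with $f_0=f\one\{f\le A_+\}$. Lemmas~\ref{lem:tail} and~\ref{lem:sum} give
\[
\|f_1\|_p\lesssim\psi,\qquad\int f_0^{2p-1}\lesssim\sum_{A\le A_+}A^{p-1}t(A)^p\lesssim n\psi^2\rho^{2p-2}.
\]
Let $F_0=(\Pi f_0)^{p-1}$ and $F_1=(\Pi f)^{p-1}-F_0$. By $1^0$, $\|F_0\|_{p/(p-1)}\lesssim\rho^{p-1}$ and $\|F_1\|_{p/(p-1)}\lesssim\psi\rho^{p-2}$. Then (\ref{eq:Gamma}) with $k=1$ yields
\[
\int(\Pi F_1)^2f\lesssim n\psi^3\rho^{2p-3},\qquad\int(\Pi F_0)^2f_1\lesssim n\psi^2\rho^{2p-2}.
\]
Finally, by $1^0$ again, $\int(\Pi F_0)^2f_0\le\|\Pi F_0\|^2_{(2p-1)/(p-1)}\|f_0\|_{2p-1}\lesssim\int f_0^{2p-1}$. Thus $\zeta_1\lesssim n\psi^2\rho^{2p-2}$.
\end{proof}

\subsubsection{Completion of the proof}

By Proposition~\ref{prop:bias} the bias of $\hat T$ is $O(\psi\rho^{p-1})$, so $\bE_f(\hat T-\|f\|_p^p)^2\lesssim\psi^2\rho^{2p-2}$. If $\|f\|_p\ge\psi$, use $|\hat N-\|f\|_p|\le|\hat T-\|f\|_p^p|/\|f\|_p^{p-1}$. Otherwise use $|\hat N-\|f\|_p|\le|\hat T-\|f\|_p^p|^{1/p}$ and Jensen's inequality. In both cases the risk is $O(\psi)$.\qed

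\subsection{Upper bounds in Theorem~\ref{th:nonint}}\label{sec:nonint}

For $\gamma=0$ the zero estimator suffices, so let $\gamma>0$. In this section we observe a Poisson process with intensity $nf$. The next lemma returns to the original model, and it allows us to assume that a bound on $\|f\|_p$ is known. Let $\rho_0=\sup_{f\in\bF}\|f\|_p$.

\begin{lemma}\label{lem:local}
Let $n^{-1/2}\le\psi\le\rho_0$. Suppose that for each $\rho\in[\psi,\rho_0]$ there is an estimator $\hat T_\rho$ in the Poisson model such that
\begin{equation}\label{eq:local}
\bE_f\big(\hat T_\rho-\|f\|_p^p\big)^2\lesssim\psi^2\rho^{2p-2}\qquad\text{for all }f\in\bF\text{ with }\|f\|_p\le\rho,
\end{equation}
with a constant independent of $\rho$. Then $\cR_{6n}[\bF]\lesssim\psi$.
\end{lemma}

\subsubsection{Estimation of one slice}

Fix an integer $k>p+p^2\gamma$, with $k\ge q$ if $q<\infty$. Put
\[
b=\frac\beta{\beta+1},\qquad\Phi(t)=t^k(1+t)^{1-k},\qquad D_A(f)=\int\Phi(f/A).
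\]
The function $\Phi$ is convex on $[0,\infty)$, and $\Phi(t)\asymp t\wedge t^k$ with $\Phi(t)\le t\wedge t^k$.

\begin{proposition}\label{prop:slice}
Given $A,W>0$ and $\lambda\ge1$, put $\delta=(\lambda nW^{1/\omega})^{-b}$ and $V=(\lambda n\delta)^{-1}$. There is an estimator $\hat I_A$ such that, for all $f\in\bF$ with $D_A(f)\le W$,
\[
|\bE_f\hat I_A-I_A(f)|\lesssim W\min\{1,\delta/A\},\qquad
\var_f[\hat I_A]\lesssim\begin{cases}D_A(f)/(nA),&\lambda=1,\\ VWe^{C\lambda}(A/\delta)^C,&\lambda>1.\end{cases}
\]
The constants do not depend on $A,W,\lambda$, and $\hat I_A=0$ if $A\le\delta$.
\end{proposition}

\begin{proof}
Put $\Xi=(A/\delta)^{1/2}$. If $\Xi$ is below a large constant, take $\hat I_A=0$; this suffices because $I_A(f)\lesssim D_A(f)$. Assume from now on that $\Xi$ is large.

$1^0$. Take $\cK=\frac12\one_{[-1,1]}$ and $h_j=(\delta W^{1/r_j})^{1/\beta_j}$, so that $\prod_jh_j=V$. The kernel $K_h$ is constant on each of $D=(2\ell)^d$ disjoint boxes $C_1,\dots,C_D$ of volume $V$ that cover its support. Hence
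\[
K_hf(x)/A=\sum_{a=1}^Dc_au_a(x),\qquad u_a(x)=(AV)^{-1}\int_{x+C_a}f,
\]
with fixed numbers $c_a$. Put $\bar u=\sum_au_a$ and $F(u)=\phi(\sum_ac_au_a)$. Then $F(u)=0$ if $\bar u<c_*:=1/\max_a|c_a|$. By Jensen's inequality, $\int\Phi(\bar u(x))\rd x\lesssim D_A(f)$. Therefore the set $E=\{f\ge A\}\cup\{K_hf\ge A\}$ has measure $O(W)$, and (\ref{eq:bias}) gives
\[
\Big|I_A(f)-\int F(u(x))\rd x\Big|\lesssim A^{-1}\sum_j|E|^{1-1/r_j}h_j^{\beta_j}\lesssim W\delta/A .
\]
Let $\nu_a(x)$ be the number of points in $x+C_a$, and let $|\nu|=\sum_a\nu_a$. For fixed $x$ these counts are independent Poisson variables with means $n_Au_a(x)$, where $n_A=nAV=\Xi^2/\lambda$. We shall take $\hat I_A=\int g(\nu(x))\rd x$. The bound for the bias then follows once $g$ satisfies
\begin{equation}\label{eq:goal}
|\bE g(\nu)-F(u)|\lesssim\Xi^{-2}\Phi(\bar u)\qquad\text{for all }u\in[0,\infty)^D .
\end{equation}

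$2^0$. Let $\lambda=1$ and $g(\nu)=F(\nu/n_A)$. Put $c'=c_*/(4e)$. By Taylor's formula the left-hand side of (\ref{eq:goal}) is $O(\bar u/n_A)$, which suffices when $\bar u\ge c'$. Let $\bar u<c'$, so that $F(u)=0$. Consider the event $\Omega=\{|\nu|+1\ge c_*n_A\}$, outside which $g(\nu)=0$. With $i=\lceil c_*n_A/2\rceil\ge k$ we have
\[
\bP(\Omega)\le(en_A\bar u/i)^i\le2^{-i}(\bar u/c')^k\lesssim\Phi(\bar u)/n_A .
\]
This proves (\ref{eq:goal}). It also shows that $\bar u\,\bP(\Omega)\lesssim\Phi(\bar u)$ for all $u$.

The Poincar\'e inequality for the Poisson process \cite[Chapter 18]{LP} states that $\var_f[\hat I_A]\le n\int\bE_f(\nabla_y\hat I_A)^2f(y)\rd y$, where $\nabla_y$ is the increment caused by adding a point at $y$. Such a point changes $g(\nu(x))$ only if $y\in x+\bigcup_aC_a$, and then by $O(n_A^{-1}\one_{\Omega(x)})$. By the Cauchy--Schwarz inequality and Fubini's theorem,
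\[
\var_f[\hat I_A]\lesssim\frac{nV}{n_A^2}\int\bP(\Omega(x))\,AV\bar u(x)\rd x\lesssim\frac{D_A(f)}{nA}.
\]

$3^0$. Let $\lambda>1$. We write $u_a=|z_a|^2$ with $z=(z_1,\dots,z_D)\in(\bR^2)^D$, so that $\bar u=|z|^2$, and we approximate $F$ by a function that is band-limited in $z$.

Let $\Theta$ be a radial Schwartz function on $\bR^{2D}$ with $\int\Theta=1$, whose Fourier transform is non-negative and supported in the unit ball. Then $S=1-\Theta/\Theta(0)$ satisfies $S(z)\asymp|z|^2\wedge1$. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
H(z)=F(u)\chi(|z|/\Xi)S(z)^{-k},\qquad G=S^k\cdot\big(\Xi^{2D}\Theta(\Xi\,\cdot)*H\big).
\]
Since $F(u)=0$ for $|z|^2<c_*$, the function $H$ is smooth and bounded, and its second derivatives are $O(1+|z|^2)$. The first moments of $\Theta$ vanish, so Taylor's formula gives
\begin{equation}\label{eq:G}
|G(z)-F(u)|\lesssim\Xi^{-2}(|z|^2\wedge1)^k(1+|z|^2)+\one\{|z|>\Xi\}\lesssim\Xi^{-2}\Phi(\bar u).
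\end{equation}
Further, $\|G\|_1\lesssim\|H\|_1\lesssim\Xi^{2D}$. Hence $G(z)=\int e^{{\rm i}\zeta\cdot z}\hat G(\zeta)\rd\zeta$, where $\hat G$ is real, is supported in $\{|\zeta|\le(k+1)\Xi\}$ and satisfies $\|\hat G\|_1\lesssim\Xi^{4D}$. The function $G$ is invariant under rotations of each $z_a$. Averaging over these rotations gives
\[
G(z)=\int\prod_{a=1}^D\mathcal J_0\big(|\zeta_a|\sqrt{u_a}\big)\,\hat G(\zeta)\rd\zeta,
\]
where $\mathcal J_0$ is the Bessel function. The Laguerre polynomials $\mathcal L_i$ satisfy, for $t,y\ge0$,
\[
e^{-t}\sum_{i\ge0}\frac{t^i}{i!}\mathcal L_i(y)=\mathcal J_0(2\sqrt{ty}),\qquad|\mathcal L_i(y)|\le e^{y/2};
\]
see \cite[(5.1.16), (7.21.3)]{Sz}. Consequently the function
\[
g(\nu)=\int\prod_{a=1}^D\mathcal L_{\nu_a}\Big(\frac{|\zeta_a|^2}{4n_A}\Big)\hat G(\zeta)\rd\zeta
\]
satisfies $\bE g(\nu)=G(z)$ and $|g|\lesssim\Xi^{4D}e^{(k+1)^2\lambda/8}$. Now (\ref{eq:G}) is (\ref{eq:goal}).

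The power series $\sum_\nu g(\nu)\prod_a(n_Au_a)^{\nu_a}/\nu_a!=e^{n_A\bar u}G$ is $O(\bar u^k)$ as $u\to0$ in $[0,\infty)^D$. Hence $g(\nu)=0$ for $|\nu|<k$. Also $\bP(|\nu|\ge k)\le1\wedge(n_A\bar u)^k\lesssim\Xi^{2k}\Phi(\bar u)$. Since $\nu(x)$ and $\nu(x')$ are independent unless $x-x'$ lies in a box of volume $O(V)$,
\[
\var_f[\hat I_A]\lesssim V\int\bE g(\nu(x))^2\rd x\lesssim VWe^{C\lambda}\Xi^{C}.\qedhere
\]
\end{proof}

\subsubsection{Completion of the proof}

Put $\sigma=1/p-b/\omega=b(\tau(p)-1+1/p)$. Let $\psi=n^{-1/2}\vee\psi_*$, where $\psi_*=(n\ln n)^{-\vartheta}$ in cases (a) and (b), $\psi_*=n^{-\vartheta}$ in case (c), and $\psi_*=n^{-\vartheta}\ln n$ if $\sigma=0$. Then $\psi\ge n^{-(\theta_0\wedge1/2)}$. It suffices to verify (\ref{eq:local}). Let $\|f\|_p\le\rho$ and put
\[
W=W(A)=\min\big\{A^{-1},(\rho/A)^p,(Q/A)^q\big\}.
\]
If $q=\infty$ we omit the last entry and keep only the slices with $A\le Q$, since the others vanish. As $\Phi(t)\le t^s$ for $1\le s\le k$, we have $D_A(f)\le W(A)$. Note also that $W(2A)\le W(A)/2$. Define
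\[
\hat T_\rho=\sum_{A\le A_+}A^p\hat I_A,
\]
with $\lambda=\lambda(A)$ chosen below. Only finitely many terms are non-zero. By Lemma~\ref{lem:tail}, the slices with $A>A_+$ contribute $O(\psi^p)$ to (\ref{eq:slices}).

$1^0$. \emph{Variance of the slices with $\lambda=1$.} We have $\Phi(s)\lesssim\sum_{i\ge0}2^{-i(k-p)}s^p\one\{s>2^{-i}\}$ and $t(2^{-i}A)\le2^{ip\gamma}t(A)$. So Lemma~\ref{lem:tail} and the choice of $k$ give $D_A(f)\lesssim A^{-p}t(A)^p$. By Lemma~\ref{lem:sum}, the standard deviations of the corresponding terms $A^p\hat I_A$ add up to at most
\[
Cn^{-1/2}\sum_{A\le A_+}\big[A^{p-1}t(A)^p\big]^{1/2}\lesssim\psi\rho^{p-1}.
\]

$2^0$. \emph{Bias.} Since $AW^{1/p}\le\rho$, the bias of $A^p\hat I_A$ is at most a constant times
\[
E_A:=A^{p-1}W\min\{A,\delta\}\le\rho^{p-1}\min\big\{AW^{1/p},(\lambda n)^{-b}W^\sigma\big\}.
\]

If $\sigma=0$, then $\vartheta=b$. Take $\lambda=1$ throughout. Then $E_A\le\min\{A^{p-1},\rho^{p-1}n^{-b}\}$, and therefore $\sum_{A\le A_+}E_A\lesssim\rho^{p-1}n^{-b}\ln n$.

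In case (c) also take $\lambda=1$. Here $\sigma<0$ and $\vartheta=b\gamma/(\gamma-\sigma)$. Since $b/\omega<1$ and $W\le(\rho/A)^p$, we have $E_A\le\rho^{p-1}n^{-b}(\rho/A)^{p\sigma}$. The sum over $A\le A_+$ is $O(\rho^{p-1}n^{-b}\psi^{\sigma/\gamma})=O(\rho^{p-1}\psi)$.

In cases (a) and (b) put $\kappa=1/p-1$ and $\kappa=\gamma=1/p-1/q$ respectively. In both cases
\[
AW^{1/p}\lesssim W^\kappa,\qquad\kappa\sigma<0,\qquad\vartheta=b\kappa/(\kappa-\sigma).
\]
Define $W_*$ by $W_*^\kappa=\psi_*$, so that also $(n\ln n)^{-b}W_*^\sigma=\psi_*$, and let $w=W/W_*$. Take $\lambda=\eta\ln n$ if $|\ln w|\le(b/|\sigma|)\ln\ln n$, and $\lambda=1$ otherwise; $\eta>0$ is a small constant. Then $E_A/(\rho^{p-1}\psi_*)$ is $O(w^\kappa\wedge w^\sigma)$ for the first group of slices and $O(w^\kappa\wedge(\ln n)^bw^\sigma)$ for the second. Both bounds are dominated by geometric series with bounded sums. Hence $\sum_AE_A\lesssim\rho^{p-1}\psi_*$.

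$3^0$. \emph{Variance of the slices with $\lambda=\eta\ln n$.} For these slices $W/W_*$ and $\delta W^{1/p}/\psi_*$ lie between $(\ln n)^{-C}$ and $(\ln n)^C$. Thus $A/\delta\le(\ln n)^C$ and
\[
V/W=(\lambda n\delta W)^{-1}\le(\ln n)^C\big(n\psi_*W_*^{1-1/p}\big)^{-1}.
\]
The product $\psi_*W_*^{1-1/p}$ equals $1$ in case (a) and $\psi_*^{1/\theta_0}$ in case (b). Since $\vartheta<\theta_0$, we get $V/W\le n^{-c}$ with $c>0$ independent of $\eta$. For small $\eta$, Proposition~\ref{prop:slice} now shows that the standard deviation of $A^p\hat I_A$ is $O(E_A)$. This proves (\ref{eq:local}).\qed

\subsection{Lower bounds}\label{sec:lower}

Fix a smooth non-zero function $v$ with values in $[0,1]$, supported in $(0,1)^d$. For a box $C$ let $v_C$ be its copy rescaled to $C$. If $g$ is a linear combination of functions $v_C$ over disjoint boxes whose $j$th side is $h_j$, then $\|\partial_j^{k_j}g\|_s\asymp h_j^{-k_j}\|g\|_s$, and so
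\begin{equation}\label{eq:bump}
\|\Delta^{k_j}_{u,j}g\|_s\lesssim\|g\|_s\min\{1,|u|/h_j\}^{k_j}.
\end{equation}
Let $g_{\e,W}=\e W^{-1/p}\sum_Cv_C$, where the sum is over $M=\lceil W/V(\e,W)\rceil$ disjoint boxes with sides (\ref{eq:shape}). For $W=W_\pm(\e)$ we have $W\ge V(\e,W)$. Hence $\|g_{\e,W}\|_s\asymp\e W^{1/s-1/p}$, and $g_{\e,W}$ is regular by (\ref{eq:bump}).

Let $f_*$ be a smooth compactly supported density, dilated so much that its $\bL_s$-norms for $s>1$ and its smoothness constants are as small as we wish. For a regular $g\ge0$ and a small constant $c_1>0$, the density
\[
f_g=(c_1g+f_*)/(1+c_1\|g\|_1)
\]
belongs to $\bF$.

\begin{lemma}\label{lem:fuzzy}
Let $g_0,g_1\ge0$ be random functions, depending on $n$, that are regular with probability tending to one. Suppose that $\|g_i\|_p/\psi-a_i\to0$ in probability, where $a_0,a_1$ are bounded non-random sequences with $|a_0-a_1|\gtrsim1$. Suppose also that the total variation distance between the mixed Poisson processes with intensities $ng_0$ and $ng_1$ is at most $1/2$. Then $\cR_n[\bF]\gtrsim\psi$.
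\end{lemma}

\subsubsection{The logarithmic factor in Theorem~\ref{th:int}}

In view of (\ref{eq:GLlower}), we need only consider $\tau(p)=1$ with $\vec r\ne(p,\dots,p)$. We hide bumps of $m$ different shapes in one flat background.

$1^0$. \emph{Construction.} For small constants $\eta,c_0>0$ put
\[
m=\lfloor\eta\ln n\rfloor,\qquad\psi=(c_0m^\mu/n)^{1/\tau(1)},\qquad\e=\psi m^{-1/p},\qquad V=\psi^{1/\beta}m^{-1/(p\beta_\circ)}.
\]
Then $n^p\e^pV^{p-1}=c_0^p$. Let $s$ be a power of $2$ with $W_0:=s^d\asymp W_+(\psi)$, and put $A_0=\psi W_0^{-1/p}$. For $l=1,\dots,m$ let
\[
W_l=2^{-C_1m-l}W_0,\qquad A_l=\e W_l^{-1/p}.
\]
Define $h_{l,j}$ by (\ref{eq:band}) with $\e_l=\e$ and these $W_l$, and round it to a power of $2$. An \emph{$l$-cell} is a dyadic box with sides $h_{l,j}$; its volume is $V_l\asymp V$. A \emph{block} is a dyadic box with sides $\max_lh_{l,j}$. Its volume $B$ is at most $2^{C_2m}V$, where $C_2$ does not depend on $C_1$ or $\eta$. We take $C_1=C_2+1$. For small $\eta$ we have $W_l\ge1$ and $h_{l,j}\lesssim1$, so blocks tile the cube $[0,s]^d$. The numbers $w_l=W_lB/(W_0V_l)$ satisfy $\sum_lw_l\le1/2$.

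For $i=0,1$ let $\pi_i$ put mass $2^{1-p}\binom pa$ at the points $a/p$, $0\le a\le p$, with $a\equiv i\pmod2$. The two measures have the same moments of order less than $p$ and different moments of order $p$.

To build $g_i$, start from $A_0v_0(x/s)$, where $v_0\ge0$ is smooth, compactly supported and equal to $1$ on $[0,1]^d$. Independently in each block of the cube, choose the type $l$ with probability $w_l$, and no type with the remaining probability. If the type is $l$, add $A_l\xi v_C$, where $\xi\sim\pi_i$ and $C$ is a uniformly chosen $l$-cell of the block.

$2^0$. \emph{Norms.} The number of bumps of type $l$ is binomial with mean $W_l/V_l\gtrsim1/V$. By Chebyshev's inequality, with probability tending to one it is at most $2W_l/V_l$ for every $l$. Moreover $A_0/A_l\to0$ uniformly in $l$. So the same inequality gives
\[
\|g_i\|_p^p/\psi^p\to\|v_0\|_p^p+\|v\|_p^p\int\xi^p\rd\pi_i\quad\text{in probability}.
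\]
On the event just described, $\|g_i\|_1\lesssim\sum_{l\ge0}A_lW_l\lesssim1$ and $\|g_i\|_\infty\lesssim1$. The background is regular. For $j\notin J_0$, (\ref{eq:bump}) bounds the $\bL_{r_j}$-norm of $\Delta^{k_j}_{u,j}$ applied to the bumps by
\[
C\sum_lh_{l,j}^{\beta_j}\min\{1,|u|/h_{l,j}\}^{k_j}\lesssim|u|^{\beta_j},
\]
because $h_{l,j}$ is comparable to a non-constant geometric progression. For $j\in J_0$ all bumps have the same $j$th side, of order $\psi^{1/\beta_j}$, and their sum has $\bL_p$-norm $O(\psi)$. So (\ref{eq:bump}) applies to the whole sum. Thus $g_i$ is regular.

$3^0$. \emph{Distance.} Consider one block. Let $Z_y$ be the likelihood ratio of the Poisson process with intensity $n(A_0+y(\cdot))$ with respect to the one with intensity $nA_0$. Under the latter, $\bE Z_yZ_{y'}=\exp(nA_0^{-1}\int yy')$. The mixture ratios $\bar Z_0,\bar Z_1$ are at least $1/2$, since the block receives no bump with probability at least $1/2$. So the $\chi^2$-divergence in one block is at most
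\[
2\bE(\bar Z_1-\bar Z_0)^2=2\sum_{k\ge p}\frac1{k!}\Big(\int\xi^k\rd(\pi_1-\pi_0)\Big)^2\sum_{l,l'}w_lw_{l'}\,\bE\Big(\frac{nA_lA_{l'}}{A_0}\int v_Cv_{C'}\Big)^k,
\]
where $C$ and $C'$ are an independent uniform $l$-cell and $l'$-cell.

We have $nA_0V=c_0(mV/W_0)^{1/p}$ and $A_l/A_0\le2^{(C_1+1)m/p}$. For small $\eta$ the quantity in the last parentheses is therefore at most $1$, and its $k$th power is at most its $p$th power. Next, $\bE|C\cap C'|=V_lV_{l'}/B$ and $|C\cap C'|\lesssim2^{-c|l-l'|}V$. Hence the sum of the divergences over the $W_0/B$ blocks is at most a constant times
\[
\frac{W_0}B\sum_{l,l'}w_lw_{l'}\Big(\frac{nA_lA_{l'}}{A_0}\Big)^p\frac{V^{p+1}}B2^{-c|l-l'|}
\asymp\frac{n^p\e^{2p}V^{p-1}}{\psi^p}\sum_{l,l'}2^{-c|l-l'|}\asymp c_0^p .
\]
The blocks are independent, and outside the cube the two processes have the same law. So the total divergence is at most $e^{Cc_0^p}-1$. For small $c_0$, Lemma~\ref{lem:fuzzy} applies. Theorem~\ref{th:int} is proved.\qed

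\subsubsection{Lower bounds in Theorem~\ref{th:nonint}}

$1^0$. Let $f_0,f_1\in\bF$ be translates of one density, with disjoint supports. The mixture $tf_0+(1-t)f_1$ lies in $\bF$, and its $\bL_p$-norm is $(t^p+(1-t)^p)^{1/p}\|f_0\|_p$. Comparing $t=1/4$ with $t=1/4+cn^{-1/2}$ gives $\cR_n[\bF]\gtrsim n^{-1/2}$.

$2^0$. If $\gamma>0$, take $\e=cn^{-\theta_0}$, $g_0=0$ and $g_1=g_{\e,W_-(\e)}$. Then $\|g_1\|_1\asymp\e^{1/\theta_0}$, which is at most $1/(2n)$ for small $c$. Lemma~\ref{lem:fuzzy} gives $\cR_n[\bF]\gtrsim n^{-\theta_0}$, and this completes case (c). If $\gamma=0$, take $g_1=g_{1,W}$ with $W\to0$ fast enough. It is regular because $q=p$ and $W/V(1,W)=W^{\tau(p)}\ge1$. This gives $\cR_n[\bF]\gtrsim1$.

$3^0$. For the remaining cases we need the following priors.

\begin{lemma}\label{lem:priors}
Fix a non-integer $p>1$ and $s\ge p$. For every integer $m\ge p$ there are probability measures $\pi_0,\pi_1$ on $[0,m^2]$ with the same moments up to order $m$, such that $\int\xi^s\rd\pi_i\lesssim1$ and $|\int\xi^p\rd(\pi_1-\pi_0)|\gtrsim1$ uniformly in $m$.
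\end{lemma}

Let $\e=c(n\ln n)^{-\vartheta}$. Take $W=W_+(\e)$ if $\tau(p)\ge1-1/p$, and $W=W_-(\e)$ in case (b). With $A=\e W^{-1/p}$ and $V=V(\e,W)$, substitution gives $AV=\e^{1/\vartheta}$. It also shows that the number $M$ of boxes lies between two positive powers of $n$. Let $m=\lceil C\ln n\rceil$ be such that $2^m\ge2M$. Let $s$ be twice the largest finite number among $p,r_1,\dots,r_d,q$. Put $g_i=A\sum_C\xi_Cv_C$, with independent $\xi_C\sim\pi_i$ and the boxes of $g_{\e,W}$.

The counts in the boxes are sufficient. Given $\xi_C$, a count is Poisson with mean $x=nAV\|v\|_1\xi_C$, and $x\le m/(4e)$ for small $c$. Expand $e^{-x}x^k/k!$ in powers of $x$ and use the equality of moments. The total variation distance is then at most
\[
M\sum_{k>m}\frac{(m/2e)^k}{k!}\le M2^{-m}\le\frac12 .
\]
By Chebyshev's inequality, $\|g_i\|_p^p/\e^p-\|v\|_p^p\int\xi^p\rd\pi_i\to0$ in probability. Likewise, with probability tending to one, $\|g_i\|_r\lesssim\e W^{1/r-1/p}$ for each finite $r\in\{1,r_1,\dots,r_d,q\}$. If $W=W_+(\e)$, then also $\|g_i\|_\infty\le Am^2\to0$. By (\ref{eq:bump}), $g_i$ is regular in case (a) with $r^*<\infty$ and in case (b) with $q<\infty$. Lemma~\ref{lem:fuzzy} then gives $\cR_n[\bF]\gtrsim\e$.

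Without these restrictions, the functions $m^{-2}g_i$ are regular, since their coefficients are at most $A$. Thinning does not increase the total variation distance. Hence $\cR_n[\bF]\gtrsim m^{-2}\e$, which completes the proof of (\ref{eq:general}).\qed

\subsection{Proof of Theorem~\ref{th:single}}

The statistic $\hat T_h$ vanishes unless some $p$ observations lie in one box with sides $Ch_j$. By H\"older's and Young's inequalities,
\begin{equation}\label{eq:single}
\bP_f(\hat T_h\ne0)\lesssim n^p\Big(\prod_jh_j\Big)^{p-1}\|f\|_p^p,\qquad
\bE_f|\hat T_h|\lesssim\big\||K_h|*f\big\|_p^{p-1}\|f\|_p .
\end{equation}
Let $c>0$ be the smaller of the two sums $\sum_{j\in J_\pm}|1/r_j-1/p|/\beta_j$. Choose $\theta'<\theta$ with $\theta'(1/\theta+c)>1$. Put $\e=n^{-\theta'}$, $W_\pm=W_\pm(\e)$ and $h_j^*=\min_\pm h_j(\e,W_\pm)$. Then
\[
\prod_jh_j^*=(W_-/W_+)^c\min_\pm V(\e,W_\pm).
\]
By (\ref{eq:Vmin}), $n\e(\prod_jh_j^*)^{1-1/p}\le n\e^{1/\theta+c}$, which is a negative power of $n$.

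Suppose that $h_j\le h_j^*\ln n$ for all $j$. Take $f=f_g$ with $g=g_{\e,W_+}$, so that $\|f\|_p\asymp\e$. The first bound in (\ref{eq:single}) shows that $\hat N_h=0$ with probability tending to one.

Suppose that $h_j>h_j^*\ln n$ for some $j$. Take $f=f_g$, where $g$ is whichever of $g_{\e,W_\pm}$ has $j$th side $h_j^*$. Place its boxes so far apart that the functions $|K_h|*v_C$ have disjoint supports. Young's inequality in the variable $x_j$ gives $\||K_h|*g\|_p\lesssim(h_j^*/h_j)^{1-1/p}\e=o(\e)$. By the second bound in (\ref{eq:single}), $\hat N_h/\e\to0$ in probability, while $\|f\|_p\asymp\e$.

In both cases the risk is at least of order $\e$, uniformly in $h$.\qed

\section{Appendix}

\paragraph{Proof of Lemma~\ref{lem:tail}.}
Put $E=\{|g|>A\}$ and $W=(\rho/A)^p$, so that $|E|\le W$. We must show that $\|g\one_E\|_p\lesssim W^\gamma$. If $\gamma=1/p-1/q$, this is H\"older's inequality. Let $\gamma=\beta\tau(p)$. We use a recursion for rearrangements, in the spirit of \cite{Kol}.

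Put $g^{**}(w)=\sup_{|B|=w}w^{-1}\int_B|g|$, a non-increasing function of $w$. Given $w>0$ and $\lambda>1$, let $\delta=\lambda^\beta w^{\gamma-1/p}$ and $h_j=(\delta w^{1/r_j})^{1/\beta_j}$. Then $\prod_jh_j=\lambda w$, and so $\|K_hg\|_\infty\le Cg^{**}(\lambda w)$. By (\ref{eq:bias}) and H\"older's inequality,
\[
g^{**}(w)\le C\lambda^\beta w^{\gamma-1/p}+Cg^{**}(\lambda w),
\]
with $C$ independent of $\lambda$. Put $\alpha=\gamma/(1+p\gamma)$, which is less than both $\gamma$ and $1/p$. Let $w_0=\rho^{1/\gamma}$ and
\[
y(w)=\rho^{-1}w^{1/p}(w/w_0)^{-\alpha}g^{**}(w).
\]
For $w\ge w_0$, H\"older's inequality gives $y(w)\le1$. For $w\le w_0$, the recursion gives $y(w)\le C\lambda^\beta+C\lambda^{\alpha-1/p}y(\lambda w)$. Fix $\lambda$ with $C\lambda^{\alpha-1/p}\le1/2$. Iteration shows that $y\lesssim1$ everywhere.

Now let $w=|E|>0$. From $A\le g^{**}(w)$ we obtain $(w/w_0)^{1/p-\alpha}\lesssim(W/w_0)^{1/p}$. Since $\alpha/(1-p\alpha)=\gamma$,
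\[
\|g\one_E\|_p\le\Big(\int_0^w(g^{**})^p\Big)^{1/p}\lesssim\rho(w/w_0)^\alpha\lesssim\rho(W/w_0)^\gamma=W^\gamma .
\]

For the second assertion take $\rho=\|g\|_p$, and choose $A$ so that $W^\gamma$ is a small multiple of $\rho$. Then $\rho/2\le\|g\one\{|g|\le A\}\|_p\le A^{1-r/p}\|g\|_r^{r/p}$. This rearranges to $\rho W^{1/r-1/p}\lesssim\|g\|_r$.\qed

\paragraph{Proof of Lemma~\ref{lem:sum}.}
Let $A_\rho=\rho^{1-1/(p\gamma)}$. For $A_\rho\le A\le A_+$ we have $t=t(A)\in[\psi,\rho]$ and $A=\rho t^{-1/(p\gamma)}$. Therefore
\[
A^{p-1}t^p=(\rho t)^{p-1}t^{2-1/\theta_0}\lesssim(\rho t)^{p-1}\max\{1,\psi^{2-1/\theta_0}\}\le(\rho t)^{p-1}n\psi^2 .
\]
In this range $t(A)$ decreases geometrically from $\rho$, so these terms have the required sum. For $A\le A_\rho$ we have $t(A)=\rho$. These terms form a geometric series whose sum is at most a constant times the value at $A_\rho$.\qed

\paragraph{Proof of Lemma~\ref{lem:local}.}
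Outside an event of probability $e^{-cn}$, a sample of size $6n$ supplies three independent Poisson processes with intensity $nf$. Our estimator will be bounded by $\rho_0$, so this event is negligible. Let $\rho_i=2^{-i}\rho_0$ for $i=0,\dots,I$, where $\psi\le\rho_I<2\psi$. Let $\tilde T_i$ be the median of three independent copies of $\hat T_{\rho_i}$, and put $Z_i=|\tilde T_i-\|f\|_p^p|/(\psi\rho_i^{p-1})$. If $\rho_i\ge\|f\|_p$, Chebyshev's inequality gives $\bP(Z_i>x)\lesssim x^{-4}$.

Let $\hat\imath$ be the first $i<I$ with $\tilde T_i\ge(\rho_i/4)^p$, or $I$ if there is none. The estimator is $\min\{(\tilde T_{\hat\imath})_+^{1/p},\rho_{\hat\imath}\}$. Let $i_*$ be the largest $i\le I$ with $\rho_i\ge\|f\|_p$. We bound the mean squared error on three events.

If $\hat\imath=i\le i_*-3$, then $Z_i\gtrsim\rho_i/\psi$ and the error is at most $\rho_i$. The total contribution is $O(\sum_i\rho_i^2(\psi/\rho_i)^4)=O(\psi^2)$.

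If $\hat\imath=i\in[i_*-2,i_*]$, the error is at most $2\psi$ when $i=I$, and at most $4^{p-1}\psi Z_i$ when $i<I$. The contribution is $O(\psi^2)$.

If $\hat\imath>i_*$, then $i_*<I$, so $\|f\|_p>\rho_{i_*}/2$ while $\tilde T_{i_*}<(\rho_{i_*}/4)^p$. This event has probability $O((\psi/\rho_{i_*})^4)$, and the error on it is at most $\rho_{i_*}$. The contribution is again $O(\psi^2)$.\qed

\paragraph{Proof of Lemma~\ref{lem:fuzzy}.}
Choose $f_*$ with $\|f_*\|_p=o(\psi)$. With probability tending to one, $f_{g_i}\in\bF$ and
\[
\frac{a_i}{1+Cc_1}-o(1)\le\frac{\|f_{g_i}\|_p}{c_1\psi}\le a_i+o(1).
\]
For small $c_1$ the two intervals are separated by a positive constant. Thinning and superposition turn a Poisson process with intensity $ng_i$ into one with intensity $2n(c_1g_i+f_*)$. With probability tending to one the new process has at least $n$ points, and $n$ of them chosen at random form a sample from $f_{g_i}$. If the minimax risk were $o(\psi)$ along a subsequence, we would obtain a test between the two mixed processes whose error probabilities tend to zero. This contradicts the bound on the total variation distance.\qed

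\paragraph{Proof of Lemma~\ref{lem:priors}.}
Fix an integer $J\ge s+2$. Let $\mathcal X$ consist of the points $a/(2J)$, $a=1,\dots,J$, and the squares $1,4,\dots,m^2$. Let $\nu$ be the signed measure on $\mathcal X$ with weights
\[
\nu_x=(m!)^2\Big/\prod_{x'\in\mathcal X\setminus\{x\}}(x-x').
\]
Integration against $\nu$ is a multiple of the divided difference on $\mathcal X$, so it annihilates polynomials of degree at most $m$. For $x\le1/2$ the weights are bounded, because $\prod_{i\ge1}(1-x/i^2)\gtrsim1$. For the squares,
\[
\prod_{k\le m,\,k\ne i}|i^2-k^2|=\frac{(m-i)!\,(m+i)!}{2i^2}\ge\frac{(m!)^2}{2i^2},
\]
whence $|\nu_{i^2}|\lesssim i^{2-2J}$. Thus $\int(1+x^s)\rd|\nu|\lesssim1$.

Let $k=\lceil p\rceil$. For some $c_p>0$ we have $x^p=c_p\int_0^\infty x^k(x+t)^{-1}t^{p-k}\rd t$. The functions $x^k/(x+t)$ and $(-t)^k/(x+t)$ differ by a polynomial in $x$ of degree $k-1$. The divided difference of $1/(x+t)$ is $(-1)^{m+J-1}/\prod_{x\in\mathcal X}(x+t)$. Hence
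\[
\Big|\int x^p\rd\nu\Big|=c_p\int_0^\infty\frac{(m!)^2t^p\rd t}{\prod_{x\in\mathcal X}(x+t)}\ge c_p2^{-J}\prod_{i\ge1}(1+i^{-2})^{-1}\int_0^1t^p\rd t .
\]
The positive and negative parts of $\nu$ have the same mass. Multiply both by a small constant and put the remaining mass at $0$. This gives $\pi_0$ and $\pi_1$.\qed

\end{document}
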